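\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tuple}[1]{\langle{#1}\rangle}
\newcommand{\coNP}{\textsc{coNP}\xspace}
\newcommand{\PSpace}{\textsc{PSpace}\xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\journal{}

\begin{document}
\begin{frontmatter}

\title{A Short Proof that Universality of Restricted Partially Ordered NFAs is PSpace-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A nondeterministic finite automaton is partially ordered (a poNFA) if it has no cycles other than self-loops. It is restricted (an rpoNFA) if, in addition, no letter allows it both to stay in a state and to leave it. Kr\"otzsch, Masopust, and Thomazo showed that universality of rpoNFAs is \PSpace-complete. Their proof lays the run of a Turing machine over a recursively defined word of exponential length. We give a direct reduction from quantified Boolean formulas instead. The automaton has one state for each literal and one sink, and its transitions are given by a four-line rule. It also happens to be complete and confluent, so the same reduction proves the stronger theorem of Masopust and Kr\"otzsch on ptNFAs. We add a short derivation of \PSpace-completeness for poNFAs over two letters.
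\end{abstract}

\end{frontmatter}

\section{Introduction}
  An automaton is universal if there is no word that it rejects. For nondeterministic finite automata (NFAs), this property is \PSpace-complete~\cite{MS72}, and it is natural to ask how little structure an automaton needs for the problem to stay that hard.

  We consider this question for \emph{partially ordered NFAs} (poNFAs), which never return to a state they have left. They recognize level $\frac32$ of the Straubing-Th\'erien hierarchy~\cite{STV01}. Kr\"otzsch, Masopust, and Thomazo~\cite{KMT17} introduced \emph{restricted} poNFAs (rpoNFAs), in which a letter that labels a self-loop of a state labels no other transition from that state. These recognize the $\R$-trivial languages of Brzozowski and Fich~\cite{BF80}. Complete and confluent rpoNFAs, called \emph{ptNFAs}, recognize the piecewise testable languages~\cite{MK21}. Table~\ref{tab:results} lists the complexity of universality for the three classes.

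  \begin{table}[h]
    \centering
    \begin{tabular}{rll}
             & Fixed non-unary alphabet & Arbitrary alphabet\\
      \hline
      ptNFA  & \coNP-complete \cite{MK21}
             & \PSpace-complete \cite{MK21} (Cor.~\ref{cor:pt})\\
      rpoNFA & \coNP-complete \cite{KMT17}
             & \PSpace-complete \cite{KMT17} (Thm.~\ref{thm:main})\\
      poNFA  & \PSpace-complete \cite{KMT17} (Thm.~\ref{thm:binary})
             & \PSpace-complete \cite{AHU74}
    \end{tabular}
    \caption{Known complexity of universality, with pointers to the new proofs}
    \label{tab:results}
  \end{table}

  Our subject is the \PSpace lower bound for rpoNFAs~\cite[Theorem~28]{KMT17}. The classical hardness proof for NFAs waits in a self-loop until it guesses the position of an error in the encoded run of a Turing machine, and an rpoNFA cannot wait in this way. The proof in~\cite{KMT17} therefore first builds, by a double recursion, an rpoNFA that rejects a single word of length $\binom{2n}{n}-1$. It then pads the run to this length, pairs the two words over a product alphabet, and attaches copies of the error detectors to the states of the first automaton. Masopust and Kr\"otzsch~\cite{MK17,MK21} extended this construction to ptNFAs, using further states to obtain confluence.

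  We show that none of these steps is needed. A quantified Boolean formula can be evaluated by running through assignments in increasing lexicographic order, and an rpoNFA can hold the current assignment in its set of active states. Each step raises one bit and resets the bits after it. The more significant bits sit in self-loops, and the state of the raised bit activates all the new states. The correctness proof consists of one induction over the quantifiers (Lemma~\ref{lem:moves}) and a calculation for a single letter (Lemma~\ref{lem:step}). The lower bound uses no external result other than the hardness of quantified Boolean formulas.

  Two ingredients come from earlier work. Our transition rule has the shape of the binary counter with which Ryzhikov~\cite[Theorem~4]{Ryz24} obtains NFAs with long shortest mortal words: there, too, the high bits loop and the flipped bit activates the low ones. Depth-first evaluation of a quantified formula is the textbook polynomial-space algorithm, and it has been simulated in other acyclic models, such as planning with acyclic causal graphs~\cite{JJL13} and acyclic workflow nets with resets~\cite{CCHMS23}. What we add is the observation that the counter can itself be the assignment, so that no separate clock, memory, or error detector is required. Ryzhikov and Wolf~\cite{RW24} prove related \PSpace-completeness results for monoids of upper triangular Boolean matrices, that is, for transition monoids of poNFAs. We have not examined the details of their reductions, and our comparison is with~\cite{KMT17,MK17,MK21}.

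  Section~\ref{sec:main} contains the whole proof for rpoNFAs and the check that it covers ptNFAs. Section~\ref{sec:binary} derives the other \PSpace lower bound for universality in~\cite{KMT17}, for poNFAs over a fixed alphabet. Section~\ref{sec:incl} records the consequences for inclusion and equivalence.

\section{Preliminaries and Definitions}
  We write an NFA as $\A=(Q,\Sigma,\cdot,I,F)$, with states $Q$, alphabet $\Sigma$, initial states $I$, and accepting states $F$. The set of successors of a state $q$ under a letter $a$ is $q\cdot a$, and this notation extends to sets of states and to words. The NFA \emph{rejects} $w$ if $(I\cdot w)\cap F=\emptyset$, and it is \emph{universal} if it rejects no word. Unless stated otherwise, the alphabet is part of the input.

  \begin{definition}
    An NFA is a \emph{poNFA} if reachability is a partial order on its states. A poNFA is an \emph{rpoNFA} if $q\in q\cdot a$ implies $q\cdot a=\{q\}$, for all states $q$ and letters $a$.
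  \end{definition}

  Universality of NFAs is in \PSpace: one can guess a rejected word $w$ letter by letter while storing only the current set of states, and nondeterministic polynomial space equals \PSpace~\cite{Sav70}, which is closed under complement.

  A \emph{quantified Boolean formula} (QBF) is a sentence
  \[
    \Phi=\mathsf{Q}_1x_1\cdots\mathsf{Q}_nx_n\,\varphi(x_1,\ldots,x_n),\qquad \mathsf{Q}_i\in\{\exists,\forall\},
  \]
  where $\varphi$ is quantifier-free. Deciding whether $\Phi$ is true is \PSpace-complete for $\varphi$ in conjunctive normal form~\cite{SM73}, \cite[Problem~LO11]{GJ79}. By negating the sentence, deciding whether $\Phi$ is \emph{false} is \PSpace-complete for $\varphi$ in \emph{disjunctive} normal form. We use the latter version. The pair $(j,b)$ stands for the \emph{literal} ``$x_j=b$'', where $b\in\{0,1\}$. A \emph{term} is a set of literals, read as their conjunction, and $\varphi$ is a disjunction of $m\ge1$ terms.

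\section{Deciding Universality of rpoNFAs}\label{sec:main}
  Fix a QBF $\Phi$ as above, and add a universal variable $x_0$ that does not occur in $\varphi$. An \emph{assignment} is a word $\alpha=\alpha_0\cdots\alpha_n\in\{0,1\}^{n+1}$. We first express the truth of $\Phi$ in terms of moves between assignments. The idea is that an existential variable may go from $0$ to $1$ at any time, whereas a universal variable may do so only after its value $0$ has been verified.

  \begin{definition}\label{def:moves}
    Let $0\le i\le n$. An assignment $\alpha$ is \emph{$i$-finished} if it satisfies $\varphi$ and $\alpha_j=1$ for every universal variable $x_j$ with $j>i$. \emph{Move $i$} replaces $\alpha$ by $\alpha_0\cdots\alpha_{i-1}\,1\,0^{n-i}$. It is \emph{legal} if $\alpha_i=0$ and, in case $x_i$ is universal, $\alpha$ is $i$-finished.
  \end{definition}

  For example, for $\forall x_1\exists x_2\,\bigl((\neg x_1\land\neg x_2)\lor(x_1\land x_2)\bigr)$, the moves $1,2,0$ are legal in this order and give $000\to010\to011\to100$.

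  \begin{lemma}\label{lem:moves}
    The formula $\Phi$ is true if and only if some sequence of legal moves leads from $0^{n+1}$ to an assignment $\alpha$ with $\alpha_0=1$.
  \end{lemma}
  \begin{proof}
    Call a word $u=u_0\cdots u_i$ \emph{good} if some sequence of legal moves, all greater than $i$, leads from $u0^{n-i}$ to an $i$-finished assignment. Bit $0$ is changed only by move $0$, which requires a $0$-finished assignment. Hence the sequence in the statement exists if and only if the one-bit word $0$ is good. It suffices to show, by downward induction on $i$, that $u$ is good if and only if $\mathsf{Q}_{i+1}x_{i+1}\cdots\mathsf{Q}_nx_n\,\varphi$ holds for the values $u$ of $x_0,\ldots,x_i$.

    For $i=n$ there are no moves, and $u$ is good if and only if it satisfies $\varphi$. Let $i<n$, put $k=i+1$, and consider a sequence of legal moves greater than $i$ that starts in $u0^{n-i}=u0\,0^{n-k}$. Only move $k$ changes bit $k$. This move therefore occurs at most once, and if it occurs, its result is $u1\,0^{n-k}$.
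    \begin{itemize}
      \item Let $x_k$ be existential. Then $i$-finished means $k$-finished. If the sequence witnesses that $u$ is good, then either it avoids move $k$ and $u0$ is good, or its part after move $k$ shows that $u1$ is good. Conversely, a witness for $u0$ is a witness for $u$, and so is move $k$ followed by a witness for $u1$. Thus $u$ is good if and only if $u0$ or $u1$ is good.
      \item Let $x_k$ be universal. Then $i$-finished means $k$-finished with bit $k$ equal to $1$, so a witness for $u$ must contain move $k$. This move is legal exactly if the moves before it have reached a $k$-finished assignment. The witnesses for $u$ are therefore the sequences made of a witness for $u0$, move $k$, and a witness for $u1$. Thus $u$ is good if and only if $u0$ and $u1$ are good.
    \end{itemize}
    In both cases, the induction hypothesis for $u0$ and $u1$ gives the claim for $u$.
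  \end{proof}

  We now define an automaton $\A_\Phi$ that carries out these moves. Its states are the literals $(j,b)$, for $0\le j\le n$ and $b\in\{0,1\}$, and a sink $\top$ with a self-loop under every letter. An assignment $\alpha$ is represented by the set of states $[\alpha]=\{(j,\alpha_j)\mid 0\le j\le n\}$. The initial states are $[0^{n+1}]$, and the accepting states are $(0,0)$ and $\top$.

  A letter $\tuple{i,G}$ names a move $i$ and a set $G$ of literals that justifies it. For each existential $x_i$, there is one letter, with $G=\{(i,0)\}$. For each universal $x_i$ and each term $T$ of $\varphi$, there is a letter with
  \[
    G=\{(i,0)\}\cup T\cup\{(j,1)\mid j>i \text{ and } x_j \text{ is universal}\}.
  \]
  By Definition~\ref{def:moves}, move $i$ is legal at $\alpha$ if and only if $G\subseteq[\alpha]$ for some letter $\tuple{i,G}$. The transitions are given by the first applicable line of the following rule (see Figure~\ref{fig:letter}):
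  \begin{equation}\label{eq:rule}
    (j,b)\cdot\tuple{i,G}=
    \begin{cases}
      \{\top\}                        & \text{if } (j,1-b)\in G,\\
      \{(j,b)\}                       & \text{if } j<i,\\
      \{(i,1),(i+1,0),\ldots,(n,0)\}  & \text{if } j=i,\\
      \{(i,1)\}                       & \text{if } j>i.
    \end{cases}
  \end{equation}
  Since $(i,0)\in G$, the state $(i,1)$ always falls under the first line. The third line thus applies only to $(i,0)$.

  \begin{figure}[h]
    \centering
    \begin{tikzpicture}[->,>=stealth,shorten >=1pt,
      st/.style={draw,rounded corners=6pt,minimum height=6mm,minimum width=9mm,font=\small}]
      \node[st] (a0) at (0,1.6)   {$0,0$};
      \node[st] (a1) at (2.4,1.6) {$1,0$};
      \node[st] (a2) at (4.8,1.6) {$2,0$};
      \node[st] (a3) at (7.2,1.6) {$3,0$};
      \node[st] (b0) at (0,0)     {$0,1$};
      \node[st] (b1) at (2.4,0)   {$1,1$};
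      \node[st] (b2) at (4.8,0)   {$2,1$};
      \node[st] (b3) at (7.2,0)   {$3,1$};
      \node[st] (t)  at (1.2,-1.1) {$\top$};
      \path
        (a0) edge[loop left] (a0)
        (b0) edge[loop left] (b0)
        (t)  edge[loop left] (t)
        (a1) edge (a2)
        (a1) edge[bend left=22] (a3)
        (a1) edge (b1)
        (a2) edge (b1)
        (a3) edge (b1)
        (b2) edge (b1)
        (b3) edge[bend left=22] (b1)
        (b1) edge (t);
    \end{tikzpicture}
    \caption{The transitions of $\A_\Phi$ under the letter $\tuple{1,\{(1,0)\}}$, for $n=3$ and $x_1$ existential}
    \label{fig:letter}
  \end{figure}

  \begin{lemma}\label{lem:step}
    The automaton $\A_\Phi$ is an rpoNFA. Moreover, let $\alpha$ be an assignment and $a=\tuple{i,G}$ a letter. If $G\subseteq[\alpha]$, then $[\alpha]\cdot a=[\alpha_0\cdots\alpha_{i-1}\,1\,0^{n-i}]$. Otherwise, $\top\in[\alpha]\cdot a$.
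  \end{lemma}
  \begin{proof}
    Order the states by
    \[
      (0,0)<(1,0)<\cdots<(n,0)<(n,1)<\cdots<(1,1)<(0,1)<\top .
    \]
    The second line of~\eqref{eq:rule} gives a self-loop and nothing else, and the other lines give only strictly larger states. Hence $\A_\Phi$ is an rpoNFA.

    The first line applies to some state of $[\alpha]$ if and only if $G\not\subseteq[\alpha]$. If it applies to none, then the second line keeps the states with $j<i$, the third line produces $(i,1),(i+1,0),\ldots,(n,0)$, and the fourth line adds nothing new.
  \end{proof}

  \begin{theorem}\label{thm:main}
    Universality of rpoNFAs is \PSpace-complete.
  \end{theorem}
  \begin{proof}
    Membership holds for all NFAs. For hardness, the rpoNFA $\A_\Phi$ has $2n+3$ states and at most $(n+1)m$ letters, and it can be computed from $\Phi$ in polynomial time.

    Let $\A_\Phi$ read a word, starting from $[0^{n+1}]$. By Lemma~\ref{lem:step}, as long as each letter justifies its move, the current set of states is $[\alpha]$, where $\alpha$ is the result of the moves so far. The first letter that does not justify its move activates the accepting sink $\top$, and the word is accepted. Furthermore, $[\alpha]$ contains no accepting state if and only if $\alpha_0=1$. Hence $\A_\Phi$ rejects some word if and only if legal moves lead from $0^{n+1}$ to an assignment with $\alpha_0=1$. By Lemma~\ref{lem:moves}, $\A_\Phi$ is universal if and only if $\Phi$ is false.
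  \end{proof}

\subsection*{Confluent Automata}
  An NFA is \emph{complete} if no set $q\cdot a$ is empty. It is \emph{confluent} if, for all states $q$, all letters $a,b$ (possibly equal), and all $s\in q\cdot a$ and $t\in q\cdot b$, some word $w\in\{a,b\}^*$ satisfies $(s\cdot w)\cap(t\cdot w)\neq\emptyset$. A \emph{ptNFA} is a complete and confluent rpoNFA~\cite{MK21}. The main theorem of~\cite{MK17,MK21} follows with no change to the construction.

  \begin{corollary}\label{cor:pt}
    Universality of ptNFAs is \PSpace-complete.
  \end{corollary}
  \begin{proof}
    The automaton $\A_\Phi$ is complete by~\eqref{eq:rule}, so it remains to check confluence. A state entered under $a=\tuple{i,G}$ from a different state is $\top$, $(i,1)$, or $(j,0)$ with $j>i$. The letter $a$ sends the first two to $\top$, and the third to $\top$ or $(i,1)$. Hence, for all states $p,p'$ and letters $a$,
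    \begin{equation}\label{eq:twice}
      p'\in p\cdot a \text{ and } p'\neq p \quad\Longrightarrow\quad p'\cdot aa=\{\top\}.
    \end{equation}
    Let $s\in q\cdot a$ and $t\in q\cdot b$. If $s=t$, take the empty word. Otherwise, we may assume by symmetry that $s\neq q$, so that $s\cdot aa=\{\top\}$. If $t$ has no self-loop under $a$, then $t\cdot aaa=\{\top\}$ by~\eqref{eq:twice}. If it has one, then $t\cdot a=\{t\}$ and thus $t\neq q$, so $t\cdot aaabb=t\cdot bb=\{\top\}$ by~\eqref{eq:twice}. In both cases, $w=aaabb$ takes $s$ and $t$ to $\top$.
  \end{proof}

\section{Partially Ordered NFAs over a Fixed Alphabet}\label{sec:binary}
  For rpoNFAs, the alphabet has to grow unless $\coNP=\PSpace$ (Table~\ref{tab:results}). For poNFAs, two letters suffice~\cite[Theorem~3]{KMT17}, and this too can be shown without Turing machines. We keep the classical method of detecting local errors~\cite{MS72,AHU74} and the two-bit marker of~\cite{KMT17}, but apply them to the subset construction of an NFA. The format of the encoding then needs little checking, because stray markers and surplus states only add constraints.

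  \begin{theorem}\label{thm:binary}
    Universality of poNFAs is \PSpace-complete over each fixed alphabet with at least two letters.
  \end{theorem}
  \begin{proof}
    Membership again holds for all NFAs. For hardness, it suffices to consider $\Sigma=\{0,1\}$, since further letters can be treated like $0$. By Theorem~\ref{thm:main}, we may reduce from universality of an NFA $\A=(Q,\Gamma,\cdot,I,F)$. Number its states and letters so that $Q$ and $\Gamma$ partition $\{1,\ldots,k\}$, and put $L=2k+3$. A \emph{block} is a word in $\Sigma^L$. It is \emph{marked} if it starts with $11$, and it \emph{contains} $s\in Q\cup\Gamma$ if its bit number $2s+2$ is $1$. Let $\B$ accept the words $w$ that satisfy at least one of the following conditions:
    \begin{description}
      \item[(A)] $w$ does not start with a marked block that contains all of $I$;
      \item[(B)] some suffix of $w$ starts with $11$ and has length less than $2L$ and different from $L$;
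      \item[(C)] somewhere in $w$, a marked block $u$ is directly followed by a block $v$, and $v$ is not marked, or $u$ contains no letter, or $u$ contains a state $q$ and a letter $a$ while $v$ misses a state of $q\cdot a$;
      \item[(D)] $w$ ends with a block that contains a state of $F$.
    \end{description}
    Each condition defines a union of polynomially many languages $P$, $P\Sigma^*$, $\Sigma^*P$, or $\Sigma^*P\Sigma^*$, where $P$ is a product of at most $2L$ factors from $\{0\},\{1\},\Sigma$. Each such language is accepted by a path with self-loops at most at its ends. Hence $\B$ can be built as a poNFA in polynomial time.

    Suppose that $\A$ rejects $a_1\cdots a_t$. For $0\le i\le t$, let $v_i$ be the block of the form $11\,0z_1\,0z_2\cdots0z_k\,0$ that contains exactly the states of $I\cdot a_1\cdots a_i$ and, if $i<t$, the letter $a_{i+1}$. In $v_0\cdots v_t$, the pair $11$ occurs only at the beginnings of the $v_i$. Therefore none of (A)--(D) holds, and $\B$ rejects this word.

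    Conversely, suppose that $\B$ rejects $w$, so that (A)--(D) all fail. By (A), $w$ starts with a marked block. By (B) and (C), every marked block either ends $w$ or is followed by a marked block. Thus $w=v_0\cdots v_t$ with all $v_i$ marked blocks. By (C), for $1\le i\le t$ we can choose a letter $a_i$ contained in $v_{i-1}$. By (A), (C), and induction, $v_i$ contains all states of $I\cdot a_1\cdots a_i$. By (D), $\A$ rejects $a_1\cdots a_t$.
  \end{proof}

\section{Inclusion and Equivalence}\label{sec:incl}
  The language $\Sigma^*$ has a one-state ptNFA, so universality is a special case of both inclusion and equivalence. Both problems are in \PSpace for NFAs, by guessing a counterexample while storing two sets of states. We thus recover the corresponding results of~\cite{KMT17,MK21}.

  \begin{corollary}
    Inclusion and equivalence are \PSpace-complete for rpoNFAs, for ptNFAs, and for poNFAs over a binary alphabet.
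  \end{corollary}

\section{Conclusion}
  The earlier proofs for rpoNFAs and ptNFAs supply an arbitrary computation with a clock that such automata can maintain. Evaluating a quantified formula needs no clock, since the assignment increases lexicographically at every step. As a result, a single automaton with $2n+3$ states proves both lower bounds. We have not revisited the results of~\cite{KMT17} on unary alphabets, on rpoNFAs over a fixed alphabet, on $\R$-triviality, or on deterministic regular expressions.

\end{document}
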